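\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbp}{\mathbb P}
\newcommand{\bba}{\mathbb A}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\sco}{\mathcal O}
\newcommand{\scr}{\mathcal R}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sh}[1]{\langle#1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The group law on maximal linear spaces\\ for an arbitrary pencil of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

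\begin{abstract}
For a generic pencil of quadrics in $\bbp^{2n+1}$ in characteristic not 2, Wang showed that the variety $F$ of $(n-1)$-planes in the base locus is one of the four components of a commutative algebraic group, whose identity component is the Jacobian of the discriminant curve $C$. He extended this to regular pencils with $C$ integral and nodal. We construct the group for every pencil over every base, taking for $F$ the planes in the smooth locus, and we count the components of $F$. The four-component statement holds exactly when the pencil is regular and $C$ is geometrically integral, which confirms an expectation of Wang. We also show that the generalized Jacobian always acts on the whole Fano scheme, and that for every regular pencil this scheme is geometrically a fine compactified Jacobian.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a field $k$ of any characteristic, an integer $n\ge1$, and quadratic forms $Q_1,Q_2$ on $U=k^{2n+2}$. We call the family $xQ_1-yQ_2$ a pencil, even if the two forms are dependent, and write $B\subset\bbp(U)$ for its base locus. Let $F_0$ be the Fano scheme of $(n-1)$-planes in $B$. Let $F\subset F_0$ be the open subscheme of planes along which $dQ_1$ and $dQ_2$ are everywhere independent. When $B$ has codimension 2, these are the planes in its smooth locus.

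The discriminant defines a double cover $\pi:C\to\bbp^1$ of arithmetic genus $n$, which may be singular, reducible or non-reduced. In characteristic not 2 it has the equation
$$w^2=(-1)^{n+1}\det(xA_1-yA_2),$$
where $A_1,A_2$ are Gram matrices. A smooth point of $C$ amounts to a member of the pencil together with a ruling. We put
$$D_0=\pi^*\sco(1),\qquad J=\Pic^0(C),\qquad H=\Pic(C)/\bbz D_0.$$
Here $J$ is the identity component of the Picard scheme, and $\Pic^1(C)$ will denote the part of total degree 1. The \textbf{corank} of a quadric is one more than the dimension of its singular locus, so a smooth quadric has corank 0 and a simple cone has corank 1. A pencil is \textbf{regular} if its geometric members have corank at most 1, and \textbf{generic} if $C$ is smooth.

For a generic pencil over an algebraically closed field, $F$ was identified with $J$ by Reid \cite{Reid}, Desale and Ramanan \cite{DR} and Donagi \cite{Donagi}, and in characteristic 2 by Bhosle \cite{Bh1}. For a regular pencil in characteristic not 2 with $C$ integral and nodal, Bhosle \cite{Bh2} identified $F$ with $J$ and $F_0$ with the compactified Jacobian. Over any field of characteristic not 2, Wang \cite[Theorems 1.1 and 1.4]{Wang} put a group law on
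\begin{equation}\label{eq:four}
\Pic^0(C)\sqcup F\sqcup\Pic^1(C)\sqcup F',\qquad F'=-F,
\end{equation}
for generic pencils, and for regular pencils with $C$ geometrically integral and nodal. This law is a geometric input to the work of Bhargava, Gross and Wang \cite{BGW} on points of odd degree. Wang expected the nodal hypothesis to be unnecessary. Our main result removes it, together with all other hypotheses on the pencil and the field.

\begin{theorem}\label{thm:main}
To every pencil over $k$ there is attached a smooth commutative group scheme $G$ over $k$, with a homomorphism $\deg:G\to\bbz/4$, such that:
\begin{enumerate}
\item $H$ is an open subgroup of $G$, on which $\deg$ is twice the total degree. In particular $G^0=J$.
\item $F$ is an open and closed subscheme of $G$ on which $\deg=1$, and $G$ is generated by $H$ and $F$.
\item Over $\bar k$, let $X\in F$, let $c$ be a smooth point of $C$, and let $\bbp Y$ be the $n$-plane through $\bbp X$ in the ruling $c$. If $\bbp Y\not\subset B$ and $\bbp Y\cap B=\bbp X\cup\bbp X'$, then $X'\in F$ and
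$$X+_GX'=(c).$$
\end{enumerate}
For a pencil over an arbitrary scheme, $G$ exists as a smooth group algebraic space containing $H$ and $F$ as open subspaces, and its formation commutes with base change.
\end{theorem}

To describe the components, suppose that $k$ is algebraically closed and that all members have corank at most 2. Let $Z\subset\bbp^1$ be the subscheme of members of corank 2, defined in Section \ref{sec:local}. In characteristic not 2 it is cut out by the minors of size $2n+1$ of $xA_1-yA_2$. Let $r$ be the number of connected components of $Z$. If $C$ is reduced then $Z$ is finite, and we write $d$ for its length. Put
$$e=\begin{cases}2&\text{if $C$ is integral},\\ 2n+2-d&\text{if $C$ is reducible},\\ 1&\text{if $C$ is non-reduced}.\end{cases}$$

\begin{theorem}\label{thm:components}
Suppose $k$ is algebraically closed. If some member has corank at least 3, then $F$ is empty and $G=H$. Otherwise $F$ is the disjoint union of exactly $2^{r-1}e$ cosets of $J$, and
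$$G/H\simeq\bbz/2\ \text{ if }r=0,\qquad G/H\simeq\bbz^r\ \text{ if }r>0.$$
\end{theorem}

This gives the exact range of validity of Wang's statement.

\begin{cor}\label{cor:four}
Let $k$ be any field. If the pencil is regular and $C$ is geometrically integral, then $G$ is the variety \eqref{eq:four}, its component group is $\bbz/4$, and its law is determined by Theorem \ref{thm:main}. In particular $F$ is a $J$-torsor with $2[F]=[\Pic^1(C)]$. For every other pencil, $F$ or $\Pic^1(C)$ is empty or geometrically disconnected, so no group has the four pieces of \eqref{eq:four} as its components.
\end{cor}

Our last result includes the planes that meet the singular locus. Clifford modules and their slopes are defined in Section \ref{sec:clifford}.

\begin{theorem}\label{thm:compact}
\begin{enumerate}
\item For every pencil, $F_0$ is the moduli scheme of semistable Clifford modules of rank $2^{n+2}$ and slope $-(n+2)/4$, equipped with a nonzero section in degree 0. The translation action of $J$ on $F$ extends to $F_0$.
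\item For every regular pencil, $C$ is geometrically reduced. Over $\bar k$, each point of $F$ determines a $J$-equivariant isomorphism of schemes from $F_0$ to a fine compactified Jacobian of $C$, under which $F$ corresponds to the line bundles.
\end{enumerate}
\end{theorem}

We attach to a plane $X$ a module $I_X$ over the Clifford algebra of the pencil. These modules are well known: see Kapranov \cite{Kap}, Addington \cite{Add}, and Eisenbud and Schreyer \cite{ES}, who use them to explain Reid's theorem for generic pencils. We also use the Morita equivalence given by hyperbolic reduction \cite{Kuz}. The two families of spinors on a quadric of corank 2, which account for the factor $2^r$, play a central role in the work of Xie \cite{Xie} and of Cheng and Olander \cite{CO} on derived categories.

The key step here is a slope inequality, Lemma \ref{lem:slope}. It shows that $I_X$ is stable for every pencil, and it characterizes these modules by a condition that survives specialization. We then apply Wang's theorem to the generic point of the space of all pencils over $\bbz$, and extend his group over the whole space by gluing translates of $J$, as one does for N\'eron models.

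\section{Clifford Modules}\label{sec:clifford}

Let $\bba$ be the affine space over $\bbz$ of pairs $(Q_1,Q_2)$. A pencil over a scheme $S$ is a morphism $S\to\bba$. In this section $S$ is locally Noetherian. A subbundle of $U$ is called isotropic if both forms vanish on it.

\subsection{The curve $C$ and the modules $I_X$}

View $q=xQ_1-yQ_2$ as a quadratic form on $\bbp^1_S$ with values in $\sco(1)$, and put $b(u,v)=q(u+v)-q(u)-q(v)$. The \textbf{radical} of a geometric member $q_\lambda$ is the space of $v$ with $q_\lambda(v)=0$ and $b_\lambda(v,U)=0$. Its dimension is the corank. Let $A$ be the Clifford algebra of $q$ over $\sco_S[x,y]$, graded with $U$ in degree 1 and $x,y$ in degree 2.

For the quadratic form with indeterminate coefficients over $\bbz$, the center of the even Clifford algebra is free on $1$ and one homogeneous element \cite[IV.4.8]{Knus}. This element specializes to some $z\in A$ of degree $2n+2$ satisfying
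\begin{equation}\label{eq:z}
z^2-f_1z+f_2=0,\qquad uz=(f_1-z)u\ \ (u\in U),\qquad f_1^2-4f_2=(-1)^{n+1}\det b,
\end{equation}
where $f_1,f_2$ are binary forms of degrees $n+1$ and $2n+2$. The first equation defines $C$ in every characteristic. We have $\pi_*\sco_C=\sco\oplus\sco(-n-1)$, and $z\mapsto f_1-z$ is the hyperelliptic involution $\iota$.

A \textbf{Clifford module} $N$ is a sequence of coherent sheaves $N_i$ on $\bbp^1_S$ with $N_{i+2}=N_i(1)$, together with maps $U\otimes N_i\to N_{i+1}$, compatible with the twist, such that $u\in U$ acts with square $q(u)$. Morphisms preserve the grading. Where $\sco(1)$ is trivialized, this is a $\bbz/2$-graded module $N_0\oplus N_1$ over the usual Clifford algebra. Rank, length and local projectivity refer to this module. The shift is defined by $N\sh j_i=N_{i+j}$.

Let $\sco_C$ act on $N_i$ through $z$ for $i$ even, and through $f_1-z$ for $i$ odd. By \eqref{eq:z} this action commutes with $U$. So $N$ can be tensored with a line bundle $L$ on $C$, and
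\begin{equation}\label{eq:shift}
(N\otimes L)\sh1=N\sh1\otimes\iota^*L,\qquad N\sh2=N\otimes D_0.
\end{equation}

For an isotropic subbundle $X\subset U$, let $I_X$ be the Clifford module obtained by sheafifying $A/AX$. Ordered monomials in lifts of a basis of $U/X$ form a basis of $A/AX$ over $\sco_S[x,y]$. Hence, locally on $S$,
\begin{equation}\label{eq:pbw}
(I_X)_i\simeq\bigoplus_{j\equiv i\ (2)}\Lambda^j(U/X)\otimes\sco\Big(\frac{i-j}2\Big).
\end{equation}
The direct images of $(I_X)_0$ and $(I_X)_1$ on $S$ are therefore $\sco_S$ and $U/X$. In particular $I_X$ determines $X$, as the annihilator in $U$ of the sections of degree 0.

\subsection{Stability}

Over a field, put
$$\deg N=\deg N_0+\deg N_1-\tfrac12\rk N_1,\qquad \mu(N)=\deg N/\rk N.$$
Then $\mu(N\sh1)=\mu(N)+\frac12$. A torsion-free module $N$ is \textbf{stable} if $\mu(N')<\mu(N)$ for all submodules with $0<\rk N'<\rk N$, and \textbf{semistable} if the weak inequality holds. If $X$ has codimension $m$, then $I_X$ has rank $2^m$ and slope $-m/4$ by \eqref{eq:pbw}. We write $\mu_0=-(n+2)/4$.

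\begin{lemma}\label{lem:slope}
Over a field, let $N\ne0$ be a torsion-free Clifford module generated by a section $s\in H^0(N_0)$. Then
$$\mu(N)\ge-\tfrac14\log_2\rk N.$$
If equality holds, then $(N,s)\simeq(I_X,1)$ for some isotropic subspace $X$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $\epsilon\in\{0,1\}$ be its parity. Let $N^j\subset N_\epsilon$ be the subsheaf obtained by applying to $s$ the words in $U$ of length at most $j$ and of parity $\epsilon$. Then $\gr^j=N^j/N^{j-2}$ is a quotient of $\Lambda^jU\otimes\sco((\epsilon-j)/2)$. If its rank is $r_j$, its degree is at least $r_j(\epsilon-j)/2$. Therefore
\begin{equation}\label{eq:deg}
\deg N\ge-\tfrac12\sum_j jr_j.
\end{equation}

At the generic point of $\bbp^1$, the sum of the $\gr^j$ is the quotient of an exterior algebra by a graded ideal. The monomials that are not lexicographic initial terms of this ideal form a basis of the quotient. They are indexed by a family $\Delta$ of subsets of $\{1,\dots,2n+2\}$ which is closed under taking subsets and has $r_j$ members of size $j$. For any nonempty such family,
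\begin{equation}\label{eq:cube}
\sum_{I\in\Delta}|I|\le\tfrac12|\Delta|\log_2|\Delta|,
\end{equation}
with equality only if $\Delta$ consists of all subsets of some set.

This is the edge-isoperimetric inequality for the cube (see \cite{Harper}), and we recall the induction. Choose an element $i$ of some member. Let $\Delta_0$ consist of the members not containing $i$, and $\Delta_1$ of the other members with $i$ removed. Then $\Delta_1\subset\Delta_0$, so their sizes satisfy $1\le a_1\le a_0$. The left side of \eqref{eq:cube} is at most
$$\tfrac12(a_0\log_2a_0+a_1\log_2a_1)+a_1\le\tfrac12(a_0+a_1)\log_2(a_0+a_1).$$
The last inequality follows from strict concavity of the binary entropy function, and is an equality only if $a_0=a_1$. This proves \eqref{eq:cube} and its equality case.

Combining \eqref{eq:deg} and \eqref{eq:cube} gives the bound. If equality holds, then $\rk N=2^m$ with $m=r_1$, and $N^1$ is a quotient of $U\otimes\sco$ of degree 0. So $N^1=(U/X)\otimes\sco$ for a subspace $X$ of codimension $m$. For $u\in X$ we have $q(u)s=u(us)=0$, so $X$ is isotropic. The surjection $I_X\to N$ is an isomorphism because the ranks agree.
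\end{proof}

\begin{proposition}\label{prop:moduli}
\begin{enumerate}
\item For $X\in F_0(S)$, the geometric fibers of $I_X$ over $S$ are stable.
\item Let $N$ be a Clifford module over $S$, with $N_0,N_1$ locally free, whose geometric fibers are semistable of rank $2^{n+2}$ and slope $\mu_0$. Let $s\in H^0(N_0)$ be nonzero on every fiber. Then $(N,s)\simeq(I_X,1)$ for a unique $X\in F_0(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero torsion-free quotient of $I_X$ of smaller rank has slope greater than $\mu_0$ by Lemma \ref{lem:slope}. This proves (1).

For (2), work first on a geometric fiber, and let $N'$ be the submodule generated by $s$. Then
$$\mu_0\ge\mu(N')\ge-\tfrac14\log_2\rk N'\ge\mu_0.$$
So $N'\simeq I_X$ with $\dim X=n$. Moreover $N'=N$, since the two have the same rank and degree.

Thus $u\mapsto us$ maps $U$ onto $H^0(N_1)$ on every fiber. By cohomology and base change \cite[III.12.11]{Hart}, the direct image of $N_1$ on $S$ is a locally free quotient of $U$ of rank $n+2$, compatible with base change. The kernel $X$ is isotropic, since $q(u)s=0$ for $u\in X$. The resulting map $I_X\to N$ is an isomorphism on fibers, hence an isomorphism. Uniqueness was noted after \eqref{eq:pbw}.
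\end{proof}

\subsection{Invertible modules}\label{sec:local}

Suppose that all geometric members have corank at most 2. Then \'etale locally on $\bbp^1_S$, after trivializing $\sco(1)$, there is an orthogonal splitting
\begin{equation}\label{eq:split}
U=(W\oplus W^*)\perp E,\qquad q|_E=\alpha u_1^2+\beta u_1u_2+\gamma u_2^2,
\end{equation}
with $W\oplus W^*$ hyperbolic of rank $2n$. The corank is 2 exactly where $\alpha=\beta=\gamma=0$.

Let $A_E$ be the Clifford algebra of $E$. The Clifford algebra of $W\oplus W^*$ is $\operatorname{End}(\Lambda W^*)$. So $M\mapsto\Lambda W^*\otimes M$ is an equivalence from $\bbz/2$-graded $A_E$-modules to Clifford modules, and it multiplies ranks and lengths by $2^n$. The endomorphism ring of the graded module $A_E$ is the even part of $A_E$, and the action of $\sco_C$ gives an isomorphism
\begin{equation}\label{eq:localC}
\sco_C\simeq\sEnd(A_E)=\sco[z']/(z'^2-\beta z'+\alpha\gamma).
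\end{equation}
Indeed, it suffices to check this over $\bbz[\alpha,\beta,\gamma]$. There the map is generically an isomorphism, and both sides have discriminant $\beta^2-4\alpha\gamma$. By \eqref{eq:localC}, $C$ is singular over every member of corank 2, and is non-reduced if all members have corank 2.

We call a Clifford module \textbf{invertible} if \'etale locally it corresponds to $A_E$ or to $A_E\sh1$. This is equivalent to being locally projective of rank $2^{n+2}$ with $\sEnd=\sco_C$, so it does not depend on the splitting. To see the equivalence, work over a strictly henselian local ring. If $\sco_C$ is local, then $A_E$ and $A_E\sh1$ have local endomorphism rings, and every projective is a sum of copies of them. Otherwise $E$ is hyperbolic, and $A_E$ is the sum of the two indecomposable projectives, one for each factor of $\sco_C$.

For a locally defined invertible module $P$, the ideal $(\alpha,\beta,\gamma)$ is generated by the squares of the local maps $P\to P\sh1$. It therefore defines a closed subscheme $Z\subset\bbp^1_S$. We will use two local facts.

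\begin{enumerate}
\item[(a)] Away from $Z$, the module $E$ locally contains a vector that is a unit in $A_E$. Hence $A_E\simeq A_E\sh1$. For invertible $P$, the sheaves $P_i$ are locally free of rank $2^n$ over $\sco_C$, and $M\mapsto P\otimes_{\sco_C}M$ is an equivalence from coherent $\sco_C$-modules to Clifford modules.
\item[(b)] At a point of $Z$, the fiber of $A_E$ is an exterior algebra. Hence $A_E$ and $A_E\sh1$ are not isomorphic there. The sheaf of homomorphisms from the first to the second is $E$, which is generated by two elements over $\sco_C$.
\end{enumerate}

\begin{lemma}\label{lem:inv}
Let $X$ be a geometric point of $F_0$, for any pencil. If $X\in F$, then all members have corank at most 2 and $I_X$ is invertible. Conversely, if $I_X$ is locally projective, then $X\in F$. The first statement also holds in families.
\end{lemma}

\begin{proof}
We have $X\in F$ if and only if $X$ meets the radical of no member. Wherever $X$ misses the radical, it can be taken as $W$ in \eqref{eq:split}, and then $I_X$ corresponds to $A_E$.

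Suppose instead that $0\ne v\in X$ lies in the radical of $q_\lambda$. Then $v$ anticommutes with $U$ at $\lambda$ and kills the generator, so it kills the fiber of $I_X$ at $\lambda$. But the Clifford algebra of $q_\lambda$ is free over $k[v]/(v^2)$, so $v$ kills no nonzero projective module.
\end{proof}

\section{Generic Pencil}\label{sec:generic}

In this section $k$ is algebraically closed. We express Wang's group law in terms of Clifford modules. The first lemma is needed for all pencils.

Let $X\in F(k)$, and let $q_\lambda$ be a member of corank at most 1, with $\lambda$ the zero of a linear form $\ell$ in $x,y$. Let $Y\supset X$ be a subspace of dimension $n+1$ on which $q_\lambda$ vanishes. The sheafification $S_Y$ of $A/(AY+\ell A)$ has length $2^{n+1}$. By (a) it is simple, and so is supported at one point $c\in C$. The possible $Y$ correspond to the isotropic lines of the binary form on $X^\perp/X$. By \eqref{eq:localC} they correspond bijectively to the points $c$ over $\lambda$. For a smooth quadric, $S_Y$ is the spinor module of the ruling of $Y$, so this is the usual identification of points of $C$ with rulings.

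\begin{lemma}\label{lem:residual}
Suppose $c$ is a smooth point and $\bbp Y\not\subset B$. Write $\bbp Y\cap B=\bbp X\cup\bbp X'$. Then
$$I_{X'}\sh{-1}\simeq I_X\otimes\sco_C(-c).$$
In particular $X'\in F$.
\end{lemma}

\begin{proof}
We have $q|_Y=\ell\phi\phi'$, where $\phi,\phi'$ are linear forms on $Y$ with kernels $X,X'$. Choose $w\in Y$ with $\phi(w)=1$. In $A/AX$,
$$uw=\ell\phi'(u)\qquad\text{for all }u\in Y,$$
as one checks for $u\in X$ and for $u=w$. So $X'$ kills $w$, and $w$ defines a map $I_{X'}\sh{-1}\to I_X$. The submodule generated by $w$ contains $\ell$, so the cokernel is $S_Y$. As this is torsion and the ranks agree, the map is injective. By (a), the quotient $S_Y$ of $I_X$ is $I_X\otimes k(c)$. This gives the isomorphism, and $X'\in F$ by Lemma \ref{lem:inv}.
\end{proof}

Now suppose that $k$ has characteristic 0 and the pencil is generic. Then $B$ is smooth and contains no $n$-plane, and $F=F_0$ is nonempty. Write $\tau(c)X$ for the residual plane $X'$. The result we use from \cite[Section 2.2]{Wang} is the following. For a generic pencil over a field of characteristic 0, the variety \eqref{eq:four} is a commutative algebraic group with component group $\bbz/4$ and with $H$ as a subgroup, in which
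\begin{equation}\label{eq:wang}
X+(c)=-\tau(\iota c)X,\qquad -X+(c)=\tau(c)X.
\end{equation}

\begin{proposition}\label{prop:generic}
For a generic pencil in characteristic 0, every torsion-free Clifford module $N$ of rank $2^{n+2}$ is isomorphic to $I_X\sh i$ for a unique $X\in F$ and $i\in\bbz$. If we put $[N]=(-1)^iX$ in Wang's group, then $[N\otimes L]=[N]+[L]$ for every line bundle $L$ on $C$.
\end{proposition}

\begin{proof}
Fix $X_0\in F$. By (a), $N\simeq I_{X_0}\otimes L$ for some line bundle $L$. Every line bundle is a product of bundles $\sco_C(-c)$ and a power of $D_0$. By Lemma \ref{lem:residual} and \eqref{eq:shift}, tensoring with any of these preserves the class of modules $I_X\sh i$. This proves existence. The slope determines $i$, and then the module determines $X$.

For the last statement, $D_0$ acts trivially on both sides, and
$$I_X\otimes\sco_C(-c)\simeq I_{\tau(c)X}\sh{-1},\qquad I_X\sh1\otimes\sco_C(-c)\simeq I_{\tau(\iota c)X}.$$
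Since $-(c)=(\iota c)$ in $H$, these are the formulas \eqref{eq:wang}.
\end{proof}

\section{Arbitrary Pencil}\label{sec:arbitrary}

We now work with the universal pencil over $\bba$, and obtain all other cases by base change. Let $\eta$ be the generic point of $\bba$. The curve $C$ is proper and flat over $\bba$, with $h^0(\sco_C)=1$ on every fiber. So its Picard functor is a smooth algebraic space of relative dimension $n$ \cite[8.3 and 8.4]{BLR}, and $J$ is an open subgroup. We may identify $H$ with the union of the parts of total degree 0 and 1.

\subsection{An action of $J$ on $F_0$}

\begin{proposition}\label{prop:action}
There is a unique action of $J$ on $F_0$ over $\bba$ such that $I_{L\cdot X}\simeq I_X\otimes L$ locally on the base.
\end{proposition}

\begin{proof}
The scheme $F_0$ is the total space of a vector bundle over a Grassmannian. It is therefore integral and smooth over $\bbz$, and it dominates $\bba$. Let $T\to J\times_\bba F_0$ be an \'etale cover by a scheme over which there is a universal line bundle $L$. Then $T$ is reduced and its generic points lie over $\eta$.

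Put $N=I_X\otimes L$. It is locally isomorphic to $I_X$, so $N_0$ and $N_1$ are locally free. On a geometric fiber, tensoring with a point of the connected group $J$ preserves the rank and degree of every Clifford module. By Proposition \ref{prop:moduli}(1), the fibers of $N$ are stable of slope $\mu_0$.

At the generic points of $T$, Proposition \ref{prop:generic} gives $h^0(N_0)=1$. By semicontinuity, $h^0(N_0)\ge1$ on every fiber. Proposition \ref{prop:moduli}(2) then gives $h^0(N_0)=1$ on every fiber. Since $T$ is reduced, Grauert's theorem provides, locally on $T$, a section of $N_0$ that is nonzero on each fiber. Applying Proposition \ref{prop:moduli}(2) again, we find $N\simeq I_{X'}$ locally on $T$.

Since $N$ determines $X'$, these local points descend to a morphism $J\times_\bba F_0\to F_0$. For the same reason, this morphism is unique and satisfies the axioms of an action.
\end{proof}

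\begin{proposition}\label{prop:free}
The scheme $F$ is smooth of relative dimension $n$ over $\bba$ and is preserved by $J$. For every $\sigma\in F(S)$, the orbit map $J_S\to F_S$, $L\mapsto L\cdot\sigma$, is an open immersion.
\end{proposition}

\begin{proof}
Let $X$ be a geometric point of $F$. Its first order deformations in the fiber of $F$ inject into those of $I_X$. As $I_X$ is invertible, the latter are classified by $H^1(\sco_C)$, which has dimension $n$. On the other hand, $F_0$ is cut out by $n(n+1)$ equations in a Grassmannian bundle of relative dimension $n(n+2)$. The Jacobian criterion gives smoothness.

Tensoring with a line bundle preserves invertibility, so $J$ preserves $F$ by Lemma \ref{lem:inv}. The orbit map is a monomorphism, because $L\simeq\sHom(I_\sigma,I_\sigma\otimes L)$. A monomorphism between smooth spaces of equal relative dimension is \'etale, and hence an open immersion.
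\end{proof}

\subsection{The components of $F$}

In this subsection $k$ is algebraically closed and all members have corank at most 2. By Proposition \ref{prop:free}, the components of $F$ are its $J$-orbits.

\begin{proposition}\label{prop:count}
The scheme $F$ has exactly $2^{r-1}e$ components.
\end{proposition}

\begin{example}
For $n=1$, the scheme $F$ is the smooth locus of the curve $B\subset\bbp^3$. Some cases of the formula are as follows.
\begin{center}
\begin{tabular}{llccc}
$B$&$C$&$r$&$e$&$2^{r-1}e$\\ \hline
cuspidal quartic&integral&0&2&1\\
two conics meeting twice&integral&1&2&2\\
twisted cubic and a chord&reducible&0&4&2\\
triangle of a conic and two lines&reducible&1&3&3\\
quadrilateral of lines&reducible&2&2&4\\
four concurrent lines&non-reduced&3&1&4
\end{tabular}
\end{center}
\end{example}

We prove Proposition \ref{prop:count} by counting stable invertible modules.

\begin{lemma}\label{lem:lift}
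Every semistable invertible module $N$ is isomorphic to $I_X\sh i$ for some $X\in F(k)$ and $i\in\bbz$. In particular it is stable.
\end{lemma}

\begin{proof}
Let $V$ be a complete discrete valuation ring of characteristic 0 with residue field $k$. The lifts of the pencil to $V$ are Zariski dense, so we can choose one whose generic fiber is a generic pencil.

On each of the two standard affine opens of $\bbp^1$, the module $N$ is projective, so it lifts across nilpotent thickenings of the base. By projectivity the gluing isomorphism lifts as well. Grothendieck's existence theorem then gives a lift of $N$ to $\bbp^1_V$ whose components are locally free.

After a shift, the geometric generic fiber of the lift is of the form $I_X$, by Proposition \ref{prop:generic}. So $\mu(N)=\mu_0$, and $H^0(N_0)\ne0$ by semicontinuity. Now apply Proposition \ref{prop:moduli} and Lemma \ref{lem:inv}.
\end{proof}

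Two invertible modules have the same \textbf{type} if they are \'etale locally isomorphic.

\begin{lemma}\label{lem:types}
There are exactly $2^r$ types. The isomorphism classes of invertible modules of each type form a nonempty principal homogeneous set under $\Pic(C)(k)$.
\end{lemma}

\begin{proof}
By (a) and (b), the \'etale sheaf of local isomorphism classes of invertible modules is the direct image of a $\bbz/2$-torsor on $Z$. The torsor is trivial, since $Z$ is finite or equal to $\bbp^1$. So the sheaf has $2^r$ sections.

The local invertible modules belonging to a given section form a gerbe on $\bbp^1$ banded by $\pi_*\mathbb G_m$. Its class lies in $H^2(C,\mathbb G_m)$, which vanishes for any curve over an algebraically closed field \cite[Section 1]{Gr}. Hence every section comes from a global module. If $N,N'$ have the same type, then $L=\sHom(N,N')$ is a line bundle on $C$, and it is the unique one with $N'\simeq N\otimes L$.
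\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Consider invertible modules up to isomorphism and up to tensoring with $J(k)$ and powers of $D_0$. Stability is well defined on these classes. By Lemma \ref{lem:lift}, the stable classes are represented by $I_X$ and $I_X\sh1$, with one $X$ taken from each component of $F$. So there are $2|\pi_0(F)|$ of them. By Lemma \ref{lem:types}, the classes of a given type form a principal homogeneous set under $\pi_0(H)$. It suffices to show that exactly $e$ classes of each type are stable.

Let $N$ be invertible. Stability can be tested on saturated submodules, and these are determined by their fibers at the generic point of $\bbp^1$.

\medskip
\emph{Suppose $C$ is integral.} By (a), the generic fiber of $N$ is simple, so $N$ is stable. Here $\pi_0(H)=\bbz/2$, which gives two classes.

\medskip
\emph{Suppose $C=C_+\cup C_-$ is reducible.} By (a), the only nonzero proper saturated submodules are $N^+$ and $N^-$, the largest submodules supported on $C_+$ and $C_-$. Put
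$$a_\pm(N)=2^{-n}\big(\tfrac12\deg N-\deg N^\pm\big).$$
Then $N$ is stable if both numbers are positive, and semistable if both are nonnegative, and conversely. Their sum is $2^{-n}$ times the length of $N/(N^+\oplus N^-)$.

We compute this length locally, using $A_E$; a shift does not change it. At a point with uniformizer $t$, write $q|_E=t^m\phi_1\phi_2$ with $\phi_1,\phi_2$ primitive linear forms. Let $\nu$ be the order of $\phi_1\wedge\phi_2$. The discriminant has order $2(m+\nu)$. In the even part $\sco_C$ of $A_E$, the two subsheaves sum to the conductor, which has colength $m+\nu$. In the odd part $E$, they are the lines $\ker\phi_1$ and $\ker\phi_2$, whose sum has colength $\nu$. Summing over $\bbp^1$, we have $\sum m=d$ and $\sum(m+\nu)=n+1$. Therefore
\begin{equation}\label{eq:sum}
a_+(N)+a_-(N)=\sum(m+2\nu)=2n+2-d>0.
\end{equation}

Here $\pi_0(H)\simeq\bbz$ is generated by a smooth point $c\in C_+$. Tensoring with $\sco_C(c)$ raises both $\deg N$ and $\deg N^+$ by $2^{n+1}$, so it lowers $a_+$ by 1. Thus $a_+$ maps the classes of a given type bijectively onto a coset of $\bbz$ in $\mathbb Q$. This coset is not $\bbz$, for a module with $a_+=0$ would be semistable but not stable, contrary to Lemma \ref{lem:lift}. So exactly $2n+2-d$ classes satisfy $0<a_+<2n+2-d$.

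\medskip
\emph{Suppose $C$ is non-reduced.} Then $C_{\rm red}\simeq\bbp^1$ and $\pi_0(H)=0$. We must show that every invertible $N$ is stable. By \eqref{eq:localC}, the generic binary form $q|_E$ is a multiple of the square of a linear form. So the generic radical is defined over the function field, and extends to a subbundle $\scr\subset U\otimes\sco$ of rank $\rho=1$ or $2$. Every subsheaf of $\scr$ has degree at most 0, so
$$\delta=\deg\scr-\rho/2<0.$$

The Clifford algebra is locally free over $\Lambda\scr$, and $N$ is locally projective. Hence, with $\bar N=N/\scr N$,
$$\scr^jN/\scr^{j+1}N\simeq\Lambda^j\scr\otimes\bar N\sh{-j}$$
as graded sheaves. It follows that $\mu(N)=\mu(\bar N)+\delta/2$.

The submodules can be read off from $A_E$ at the generic point. If $\rho=1$, the only nonzero proper saturated one is $\scr N$, of slope $\mu(\bar N)+\delta$. If $\rho=2$, then $A_E=\Lambda\scr$. The submodules are then $\scr^2N$, $\scr N$, and $\mathcal MN$ for a line subbundle $\mathcal M\subset\scr$. Their slopes minus $\mu(\bar N)$ are respectively
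$$\delta,\qquad \tfrac23\delta,\qquad \tfrac12\big(\delta+\deg\mathcal M-\tfrac12\big).$$
In every case the slope is less than $\mu(\bar N)+\delta/2$. So $N$ is stable.
\end{proof}

Since $e\ge1$, the proof also shows that every type is represented by some $I_X\sh i$ with $X\in F(k)$.

\subsection{The group $G$}

Let $s$ be a geometric point of $\bba$. Write $R$ for the strict henselization of $\bba$ at $s$, and $K$ for its fraction field.

\begin{lemma}\label{lem:class}
The scheme $C_R$ is normal, and restriction $\Cl(C_R)\to\Pic(C_K)$ is an isomorphism.
\end{lemma}

\begin{proof}
The universal curve is finite and flat over the regular scheme $\bbp^1_\bba$, so it is Cohen--Macaulay. The determinant of the polar form of a quadratic form of even rank is an irreducible polynomial over $\bbz$. The discriminant of $C$ is locally its pullback under a smooth map, so it has valuation at most 1 at each point of codimension 1. A quadratic order over a discrete valuation ring with such a discriminant is maximal. Hence $C$, and with it $C_R$, is normal.

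We claim that the fiber of $C$ over each point of codimension 1 in $\bba$ is geometrically integral. For the generic point of $\bba_{\mathbb F_p}$, one integral fiber in characteristic $p$ suffices. Take
$$q=xu_0^2+yu_1^2+\sum_{i=1}^nu_{n+1+i}(xu_i-yu_{i+1}).$$
On the chart $y=1$ we have $q|_E=xu_0^2+u_1^2$. So $C$ is $z'^2=-x$ there, and is integral in every characteristic.

In characteristic 0, the non-integral fibers occur over the closed cone where $\det b$ is a square. On the linear space of diagonal pencils, $\det b$ is a product of $2n+2$ independently varying linear forms. It is a square only if one of them vanishes or they are proportional in pairs, and these conditions have codimension 2 and $n+1$. A cone containing a hypersurface would meet this linear space in codimension at most 1. This proves the claim.

Consequently, every prime divisor of $C_R$ that does not dominate $\operatorname{Spec}R$ is the pullback of a prime divisor of $\operatorname{Spec}R$. It is principal because $R$ is regular local. The lemma follows.
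\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_\eta$ be Wang's group for the pencil over $\eta$. Consider the sheaf $T\mapsto G_\eta(T_\eta)$ on the small \'etale site of $\bba$. Its stalk at $s$ is $G_\eta(K)$. The sheaf defined by $F$ embeds in it because $F$ is separated. The sheaf defined by $H$ embeds in it by Lemma \ref{lem:class}, since $H(R)=\Pic(C_R)/\bbz D_0$. Let $\Gamma$ be the sheaf of subgroups generated by $H$ and $F$, and put $\Phi=\Gamma/J$.

Pull the extension $0\to J\to\Gamma\to\Phi\to0$ back to the big \'etale site. Push it out along the natural map from the pullback of the small sheaf $J$ to the space $J$. We obtain an extension of sheaves of commutative groups
$$0\to J\to G\to\Phi\to0,$$
whose restriction to the small site is the original one. The pullback of any sheaf on the small \'etale site is an algebraic space \'etale over the base \cite[V.1.5]{Milne}. Since $G\to\Phi$ is a $J$-torsor, $G$ is a smooth algebraic space over $\bba$. Over a field, $\Phi$ is an \'etale scheme and $J$ is quasi-projective, so $G$ is a scheme with identity component $J$. The homomorphism $G_\eta\to\bbz/4$ taking $F$ to 1 induces $\Phi\to\bbz/4$, and hence $\deg$.

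By Proposition \ref{prop:free}, $F$ is \'etale locally over $\bba$ covered by the open subschemes $J\cdot\sigma$, with $\sigma$ a section. Send $L\cdot\sigma$ to $L+\sigma\in G$. This identifies $J\cdot\sigma$ with the open subspace $J+\sigma$ of $G$. Now $J\cdot\sigma$ and $J\cdot\sigma'$ meet over $s$ if and only if $\sigma'=L\cdot\sigma$ for some $L\in J(R)$. Likewise, $J+\sigma$ and $J+\sigma'$ meet over $s$ if and only if $\sigma'=L+\sigma$ in $\Gamma_s$ for some $L\in J(R)$. These relations are equivalent, by Proposition \ref{prop:generic} and the injectivity of $F(R)\to\Gamma_s$. Hence the local maps glue to a $J$-equivariant open immersion $F\to G$. The same argument gives an open immersion of groups $H\to G$. On each geometric fiber $F$ is a union of cosets of $J$, so it is also closed. This proves (1) and (2).

For (3), a smooth point of $C$ lies over a member of corank at most 1. By Lemma \ref{lem:residual}, it suffices to prove the following for $X,X'$ in a geometric fiber $F_s$:
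\begin{equation}\label{eq:rule}
I_{X'}\sh i\simeq I_X\otimes L\quad\Longrightarrow\quad(-1)^iX'=X+[L]\ \text{ in }G.
\end{equation}
By \eqref{eq:shift} and the equality $[\iota^*L]=-[L]$ in $H$, we may move $X$ and $X'$ within their $J$-orbits. As $F$ is smooth, we may then assume that they lift to $\sigma,\sigma'\in F(R)$. The modules $I_\sigma$ and $I_{\sigma'}\sh i$ have the same type on the closed fiber. So $\widetilde L=\sHom(I_\sigma,I_{\sigma'}\sh i)$ is a line bundle on $C_R$ lifting $L$. Proposition \ref{prop:generic} gives $(-1)^i\sigma'=\sigma+[\widetilde L]$ in $G(R)=\Gamma_s\subset G_\eta(K)$. Restricting to $s$ proves \eqref{eq:rule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
The case of corank at least 3 follows from Lemma \ref{lem:inv}, and the number of cosets is Proposition \ref{prop:count}. It remains to compute $G_s/H_s=\Gamma_s/H(R)$ when all members over $s$ have corank at most 2.

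Fix $\sigma_0\in F(R)$ and put $P=I_{\sigma_0}$. Let $Z_1,\dots,Z_r$ be the connected components of $Z_s$. For a closed point $p\in C_R$ over $Z_s$, let $\xi_p$ be the class of $\sHom(P,P\sh1)$ in the class group of the strict henselization of $C_R$ at $p$.

We claim that $\xi_p$ has infinite order. Quadratic forms of corank at least 2 form a locus of codimension 3 in every characteristic. So the local map $(\alpha,\beta,\gamma)$ from $\bbp^1_\bba$ to affine 3-space over $\bbz$ is flat at the point under $p$. By \eqref{eq:localC}, $C_R$ is then flat at $p$ over the quadric cone $z'(\beta-z')=\alpha\gamma$, with $p$ mapping to the vertex. By (b), $\xi_p$ is the class of $E$. Multiplication by the first basis vector identifies $E$, up to $\iota$, with the ideal $(\alpha,z')$ of a plane in the cone. No nonzero multiple of this plane is Cartier at the vertex \cite[Exercises II.6.3 and II.6.5]{Hart}. The claim follows by faithful flatness.

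The elements of even degree form a subgroup $\Gamma^{\rm ev}$ of index 2 in $\Gamma_s$. It is generated by $H(R)$ and the elements
$$(-1)^i\sigma-\sigma_0=\big[\sHom(P,I_\sigma\sh i)\big],\qquad\sigma\in F(R).$$
By Lemma \ref{lem:class}, we may regard it as a subgroup of $\Cl(C_R)/\bbz D_0$. At a closed point $p$ over $Z_j$, the displayed sheaf has local class $0$ if the two modules have the same type along $Z_j$, and $\xi_p$ otherwise. At the other closed points it is locally free.

So every element of $\Gamma^{\rm ev}$ has local classes $w_j\xi_p$ over $Z_j$, for a unique $w\in\bbz^r$. The homomorphism $w:\Gamma^{\rm ev}\to\bbz^r$ has as kernel the Cartier classes, which form $H(R)$. It is surjective, because all $2^r$ types occur and every component of $F_s$ contains the reduction of a point of $F(R)$. Finally $w(-2\sigma_0)=(1,\dots,1)$. Therefore $\Gamma_s/H(R)$ is $\bbz/2$ if $r=0$, and otherwise it is
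$$\bbz^r+\bbz\cdot(\tfrac12,\dots,\tfrac12)\simeq\bbz^r.\qedhere$$
\end{proof}

\section{Regular Pencil}\label{sec:regular}

A pencil is regular exactly when all coranks are at most 2 and $r=0$. In that case $F$ has $e/2$ geometric components by Proposition \ref{prop:count}. So $e\ne1$, and $C$ is geometrically reduced. If $C$ is reducible, then $F$ has $n+1$ components.

\begin{proof}[Proof of Corollary \ref{cor:four}]
We may check the statements over $\bar k$. Suppose the pencil is regular and $C$ is integral. Then $H$ has two components and has index 2 in $G$, so $G$ has four components. The nonempty subschemes $J$, $F$, $\Pic^1(C)$ and $-F$ have degrees $0,1,2,3$. Hence they are these components, and $\deg$ identifies the component group with $\bbz/4$.

By (a), the rank of every Clifford module is divisible by $2^{n+2}$. So $B$ contains no $n$-plane $\bbp Y$, since $I_Y$ would have rank $2^{n+1}$. Thus Theorem \ref{thm:main}(3) applies to every $X\in F$ and every smooth point of $C$. Smooth points generate $H$, so this determines the simply transitive action of $H$ on $F\sqcup F'$. The sum of $x,x'\in F\sqcup F'$ is the element of $H$ taking $-x'$ to $x$, so the whole law is determined.

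Conversely, $\Pic^1(C)$ is empty if $C$ is non-reduced, and is disconnected if $C$ is reducible. If $C$ is integral and the pencil is not regular, then by Theorem \ref{thm:components}, $F$ is empty or has $2^r\ge2$ components.
\end{proof}

We recall what we need about compactified Jacobians. Let $k$ be algebraically closed and $C$ reduced. If $C$ is integral, let $\bar J$ be the moduli scheme of torsion-free sheaves $M$ of rank 1 with $\chi(M)=1-n$. If $C=C_+\cup C_-$, choose non-integral rational numbers $\theta_\pm$ with sum $1-n$, and impose in addition
$$\chi(M_{C_\pm})>\theta_\pm,$$
where $M_{C_\pm}$ is the largest torsion-free quotient of $M|_{C_\pm}$. These are the fine compactified Jacobians of $C$ in degree 0. Since $C$ has planar singularities, $\bar J$ is a reduced projective scheme in which the line bundles are dense \cite[Theorem A]{MRV}.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
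Part (1) follows from Propositions \ref{prop:moduli} and \ref{prop:action}, since the embedding of $F$ in $G$ is $J$-equivariant. For (2), we have seen that $C$ is geometrically reduced. Assume that $k$ is algebraically closed, fix $X_0\in F(k)$, and put $P=I_{X_0}$.

By (a), $M\mapsto P\otimes M$ is an equivalence of categories, also in families, with inverse $\sHom(P,-)$. For $X\in F_0$, the sheaf $M_X=\sHom(P,I_X)$ is torsion-free of rank 1 on each component. When $C$ is integral this is a count of ranks. When $C$ is reducible, the generic member is smooth, so $I_X$ is invertible at the generic point of $\bbp^1$.

The $P_i$ are vector bundles of rank $2^n$ on $C$. So for any coherent $M$, the number $\deg(P\otimes M)-2^{n+1}\chi(M)$ depends only on the generic ranks of $M$. Let $M$ be torsion-free of rank 1. Comparing with $\sco_C$, we see that $P\otimes M$ has slope $\mu_0$ if and only if $\chi(M)=1-n$. If $C$ is integral, then $P\otimes M$ is always stable.

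If $C$ is reducible and $\chi(M)=1-n$, define $a_\pm$ as in the proof of Proposition \ref{prop:count}. The same comparison, applied to the kernel of $M\to M_{C_\mp}$, gives
$$a_\pm(P\otimes M)=a_\pm(P)+2\big(\chi(M_{C_\mp})-1\big).$$
Put $\theta_\mp=1-a_\pm(P)/2$. These numbers are not integers, because $a_\pm(P)\notin\bbz$, and their sum is $1-n$ by \eqref{eq:sum}. Then $P\otimes M$ is stable if and only if $\chi(M_{C_\pm})>\theta_\pm$ for both signs.

In both cases, therefore, $M\in\bar J$ if and only if $P\otimes M$ is stable of slope $\mu_0$. By Proposition \ref{prop:moduli}(1), $X\mapsto M_X$ defines a morphism $F_0\to\bar J$, which is $J$-equivariant by Proposition \ref{prop:action}. It is a monomorphism because $I_X$ determines $X$. As $F_0$ is proper, it is a closed immersion. By Lemma \ref{lem:lift}, its image contains every line bundle in $\bar J$. These are dense and $\bar J$ is reduced, so the morphism is an isomorphism. Finally, $M_X$ is a line bundle if and only if $X\in F$, by Lemma \ref{lem:inv}.
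\end{proof}

\end{document}
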